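\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Large deviations and periodic measures]
{A short proof of the large deviation principle and of density of
periodic measures for generalized $(\alpha,\beta)$-transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinoda and Yamamoto proved that transitive generalized
$(\alpha,\beta)$-transformations satisfy the level-2 large deviation
principle, and that their periodic measures are dense among the ergodic
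ones. We give an elementary proof of both theorems which does not use the
Markov diagram. The periodic orbits come from a comparison of lengths and
the intermediate value theorem. For the density theorem, transitivity
turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

A map $T\colon[0,1]\to[0,1]$ is \textit{piecewise monotonic} if finitely
many \textit{critical points} cut $[0,1]$ into open intervals on each of
which $T$ is continuous and strictly monotonic. It is \textit{transitive}
if some forward orbit is dense. By a theorem of Hofbauer \cite{H1}, a
transitive piecewise monotonic map of positive topological entropy has
exactly one measure of maximal entropy, which we call $m$. This paper
concerns the probability, under $m$, that a long orbit has atypical
statistics.

Give the set $\M([0,1])$ of Borel probability measures the weak$^*$
topology, and put $\E_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$. The
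\textit{level-2 large deviation principle} holds for $m$ if some lower
semi-continuous $\mathcal J\colon\M([0,1])\to[0,\infty]$, the
\textit{rate function}, satisfies
\begin{align}
\limsup_{n\to\infty}\frac1n\log m\{x:\E_n(x)\in\mathcal K\}
 &\le-\inf_{\mathcal K}\mathcal J
 \quad\text{for closed }\mathcal K,\label{upper}\\
\liminf_{n\to\infty}\frac1n\log m\{x:\E_n(x)\in\mathcal U\}
 &\ge-\inf_{\mathcal U}\mathcal J
 \quad\text{for open }\mathcal U.\label{lower}
\end{align}
We study the following maps, introduced by Shinoda and Yamamoto \cite{SY}.

\begin{itemize}
\item {\bf Generalized $(\alpha,\beta)$-transformations.}
Let $0\le\alpha<1$, $\beta>1$, $k:=\lceil\alpha+\beta\rceil$ and
$E\in\{+1,-1\}^k$. Put $c_0:=0$, $c_k:=1$ and $c_i:=(i-\alpha)/\beta$ for
$0<i<k$. For $1\le i\le k$ and $x\in\mathbb R$ let
\[
T_i(x):=\begin{cases}
\alpha+\beta x-i+1&(E_i=+1),\\
-\alpha-\beta x+i&(E_i=-1).
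\end{cases}
\]
The map $T$ equals $T_i$ on $[c_{i-1},c_i)$, and $T(1):=T_k(1)$.
\end{itemize}
Taking all $E_i=+1$ gives Parry's $(\alpha,\beta)$-transformations
\cite{P}, taking $\alpha=0$ gives G\'ora's generalized
$\beta$-transformations \cite{G}, and doing both gives R\'enyi's
$\beta$-transformations \cite{R}.

The large deviation principle is due to Pfister and Sullivan \cite{PS} for
$\beta$-transformations, and to Chung and Yamamoto \cite{CY} for
$(\alpha,\beta)$-transformations with $\beta>2$ and for some maps of
negative slope. The general statement is the main theorem of \cite{SY},
and our purpose is to give it a short proof.

\begin{maintheorem}\label{A}
Every transitive generalized $(\alpha,\beta)$-transformation satisfies the
level-2 large deviation principle for its measure of maximal entropy. The
rate function is given by \eqref{rate}.
\end{maintheorem}

The difficulty is to approximate measures of zero entropy by periodic
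orbits. Let $\M^e_T([0,1])$ be the set of ergodic $T$-invariant measures,
and let $\M^p_T([0,1])$ be the set of \textit{periodic measures}, that is,
of measures $\E_n(p)$ with $T^np=p$. The second theorem of \cite{SY} is the
transitive case of the following.

\begin{maintheorem}\label{B}
For every generalized $(\alpha,\beta)$-transformation $T$, transitive or
not, $\M^p_T([0,1])$ is dense in $\M^e_T([0,1])$.
\end{maintheorem}

Such density was proved by Hofbauer \cite{H2} for monotonic mod one
transformations and by Hofbauer and Raith \cite{HR} for maps with two
monotonic pieces. The proof in \cite{SY} extends the method of \cite{HR}.
It verifies a criterion from \cite{HR} by a case analysis in Hofbauer's
Markov diagram, the hardest case being a nested induction on sequences of
cutting times. Theorem \ref{A} is then deduced through \cite{CY}, the
lifting of measures to the diagram, and an approximation theorem for
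countable Markov shifts \cite{Tk}. (The journal version of \cite{SY} treats
a wider class of maps, which we do not consider.) Tazume \cite{Tz} found a
direct argument for ergodic measures of positive entropy, but it leaves the
case of zero entropy open.

We use none of these approximation results. The new step is
Proposition~\ref{closing}, which replaces both the criterion and the case
analysis; see Remark \ref{why}. The ideas around it are not new. The
intervals $D_w$ below are essentially the vertices of Hofbauer's diagram,
and asking whether they shrink to a point is a form of the liftability
question of \cite{H1,K}. Looking for periodic points when such an interval
is cut is the strategy of \cite{H2,HR}. When the intervals do not shrink, we
close orbits as in \cite{Tz}. Lemma \ref{cover} is a version of the known
weak covering property (cf.\ \cite{L}), and the concatenation and counting
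arguments in \S3.2 are standard (cf.\ \cite{EKW,PS}).

Notation and three lemmas are collected in \S2. We prove Theorem \ref{B} in
\S3.1 and Theorem \ref{A} in \S3.2.

\section{Preliminaries}

From now on $T$ is a generalized $(\alpha,\beta)$-transformation and
$\lambda$ is Lebesgue measure. On $\M([0,1])$ we use the metric
\[
d(\nu,\nu'):=\sup\Big\{\int f\,d\nu-\int f\,d\nu':
 f\text{ is $1$-Lipschitz}\Big\}.
\]
It induces the weak$^*$ topology, is jointly convex, and is at most $1$.

\subsection{Symbolic dynamics}
Put $C:=\{c_0,\dots,c_k\}$ and $I_i:=(c_{i-1},c_i)$. Let $X_T$ be the set of
points whose orbit avoids $C$; its complement is countable. Besides the
slopes $\pm\beta$, the only property of the branches that we need is
\begin{equation}\label{branch}
I_i=(0,1)\cap T_i^{-1}(0,1).
\end{equation}
In particular, \textit{$T_i$ sends any endpoint of $I_i$ lying in $(0,1)$ to
$0$ or $1$.}

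For a word $w=w_0\cdots w_{n-1}$ over $\{1,\dots,k\}$, of length $|w|=n$,
define
\[
T_w:=T_{w_{n-1}}\circ\dots\circ T_{w_0},\qquad
Z_w:=\bigcap_{j=0}^{n-1}T^{-j}I_{w_j},\qquad D_w:=T_wZ_w .
\]
For the empty word, $T_w$ is the identity and $Z_w=D_w=(0,1)$. If
$Z_w\ne\emptyset$, we call $w$ \textit{admissible} and $Z_w$ an
\textit{$n$-cylinder}. The $n$-cylinders are disjoint open intervals of
length at most $\beta^{-n}$ which cover $[0,1]$ up to a finite set, and
$T^n=T_w$ on $Z_w$. Clearly $D_{wi}=T(D_w\cap I_i)$. By \eqref{branch}, a
point $x$ lies in $Z_w$ if and only if $T_{w'}x\in(0,1)$ for every prefix
$w'$ of $w$. Hence
\begin{equation}\label{suffix}
D_w=\bigcap_{u\text{ a suffix of }w}T_u\big((0,1)\big),
\end{equation}
where the empty word and $w$ count as prefixes and suffixes. Thus
$D_w\subset D_u$ for each suffix $u$, and \textit{each endpoint of $D_w$ has
the form $T_ue$ with $u$ a suffix of $w$ and $e\in\{0,1\}$.}

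Write $\omega_{[a,b)}:=\omega_a\cdots\omega_{b-1}$. The \textit{coding space}
$\Sigma^+$ consists of the one-sided sequences all of whose subwords are
admissible. We denote the shift by $\sigma$, the set of $\sigma$-invariant
probability measures by $\M_\sigma(\Sigma^+)$, and their entropy by $h$. As
usual, $h_{\rm top}(T)$ is the topological entropy of $\Sigma^+$. Define a
continuous map $\pi\colon\Sigma^+\to[0,1]$ by
$\{\pi\omega\}=\bigcap_n\overline{Z_{\omega_{[0,n)}}}$. It sends the
itinerary of a point of $X_T$ back to that point. If
$x\in Z_{\omega_{[0,n)}}$, then $|T^jx-\pi\sigma^j\omega|\le\beta^{j-n}$ for
$0\le j<n$, and so
\begin{equation}\label{shadow}
d\Big(\E_n(x),\frac1n\sum_{j=0}^{n-1}\delta_{\pi\sigma^j\omega}\Big)
\le\frac1{(\beta-1)n}.
\end{equation}
The rate function in Theorem \ref{A} is, as in \cite{CY},
\begin{equation}\label{rate}
\mathcal J(\nu):=\inf\{\log\beta-h(\mu):
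 \mu\in\M_\sigma(\Sigma^+),\ \pi_*\mu=\nu\},\qquad\inf\emptyset:=\infty .
\end{equation}

Apart from the theorems of Birkhoff and Shannon--McMillan--Breiman and the
variational principle, we use three classical facts.
\begin{itemize}
\item[(F1)] For $\mu\in\M_\sigma(\Sigma^+)$ and $\eps>0$ there are ergodic
$\mu_1,\dots,\mu_q$, not necessarily distinct, with
$d(\frac1q\sum\pi_*\mu_i,\pi_*\mu)<\eps$ and
$\frac1q\sum h(\mu_i)>h(\mu)-\eps$. (Sample the ergodic decomposition of
$\mu$ independently, and use \cite[Theorem 8.4]{W} and the law of large
numbers.)
\item[(F2)] The entropy $h$ is upper semi-continuous
\cite[Theorem 8.2]{W}. If, for infinitely many $n$, we are given a non-empty
set $S_n\subset\Sigma^+$ whose points have distinct prefixes of length $n$,
then the measures
$\frac1{n\#S_n}\sum_{\omega\in S_n}\sum_{j<n}\delta_{\sigma^j\omega}$ have an
accumulation point $\mu\in\M_\sigma(\Sigma^+)$ with
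$h(\mu)\ge\limsup\frac1n\log\#S_n$ \cite[Lemma 4.5.2]{KH}.
\item[(F3)] A piecewise $C^2$ interval map with $\inf|T'|>1$ preserves a
probability measure whose density has bounded variation \cite{LY}.
\end{itemize}

\subsection{Natural extension}
Let $\Sigma$ be the set of two-sided sequences all of whose subwords are
admissible. Each $\mu\in\M_\sigma(\Sigma^+)$ extends to an invariant measure
$\hat\mu$ on $\Sigma$, which is ergodic if $\mu$ is. For $\omega\in\Sigma$ put
\[
x_j:=\pi(\omega_j\omega_{j+1}\cdots)\quad(j\in\mathbb Z),\qquad
D(\omega):=\bigcap_{n\ge0}\overline{D_{\omega_{[-n,0)}}}.
\]
The intersection is decreasing, and $x_{j+1}=T_{\omega_j}x_j$. So $D(\omega)$
is a closed interval, possibly a single point, which contains $x_0$ and
depends only on the past $(\omega_j)_{j<0}$.

\begin{lemma}\label{zero}
If $D(\omega)$ is a point for $\hat\mu$-almost every $\omega$, then
$h(\mu)=0$.
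\end{lemma}

\begin{proof}
The past determines $x_0$, which lies in the closure of at most two
$n$-cylinders. Hence
$nh(\mu)=H_{\hat\mu}\big(\omega_{[0,n)}\mid(\omega_j)_{j<0}\big)\le\log2$
for all $n$.
\end{proof}

A \textit{window} is a set of times $[-s,t)$ with $s,t\ge0$. We say that
$\omega$ is \textit{generic} for $\nu\in\M([0,1])$ if
$\frac1{s+t}\sum_{j=-s}^{t-1}\delta_{x_j}\to\nu$ as the length $s+t$ of the
window tends to infinity. If $\mu$ is ergodic, then Birkhoff's theorem for
$\sigma$ and $\sigma^{-1}$ shows that $\hat\mu$-almost every $\omega$ is
generic for $\pi_*\mu$. A window $[-s,t)$ is \textit{closable} for $\omega$
if $Z_{\omega_{[-s,t)}}$ contains a point $p\in X_T$ fixed by $T^{s+t}$ or by
$T^{s+t+1}$. Note that any fixed point of $T_w$ in $Z_w$, with $w$ non-empty,
is a periodic point of $T$ lying in $X_T$.

\begin{lemma}\label{window}
If $\omega$ is generic for $\nu$ and has arbitrarily long closable windows,
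then $\nu$ is a limit of periodic measures carried by $X_T$.
\end{lemma}

\begin{proof}
The periodic measure of $p$ is within $1/(s+t)$ of $\E_{s+t}(p)$, and
$\E_{s+t}(p)$ tends to $\nu$ by \eqref{shadow}.
\end{proof}

\subsection{Transitivity}
Transitivity enters our arguments only through the next lemma.

\begin{lemma}\label{cover}
Let $T$ be transitive and $\eta>0$. There are $M\in\mathbb N$ and $\gamma>0$
such that, for every interval $J\subset[0,1]$ with $|J|\ge\eta$ and every
Borel set $A\subset[0,1]$,
\[
\max_{0\le j\le M}\lambda(J\cap T^{-j}A)\ge\gamma\lambda(A).
\]
\end{lemma}

\begin{proof}
Every such $J$ contains one of finitely many fixed open intervals, so we may
fix an open interval $J$. Call the open intervals $V_w:=T_w(J\cap Z_w)$ the
\textit{images} of $J$. Since
$\lambda(J\cap T^{-|w|}A)\ge\beta^{-|w|}\lambda(V_w\cap A)$, it suffices to
show that finitely many images cover $[0,1]$ up to a finite set.

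A dense orbit visits each point at most once, and its tails are dense. So
some $z\in X_T$ has a dense orbit. The union $W$ of all images is open. It is
the smallest set that contains $J$ and satisfies $T(W\setminus C)\subset W$.
It contains a tail of the orbit of $z$, so it is dense. Choose $\kappa>0$
smaller than $|J|$ and than the lengths of the finitely many non-empty
intervals $V\cap I_i$, where $V$ is a component of $W$ meeting $C$. As $T$
expands, the union $W'$ of the components of length at least $\kappa$ also
contains $J$ and satisfies $T(W'\setminus C)\subset W'$. So $W=W'$ has
finitely many components, and $[0,1]\setminus W$ is finite.

Call the left or right side of a point $y$ \textit{bad} if no image contains a
half-neighborhood $(y-\eps,y)$, respectively $(y,y+\eps)$; only sides facing
into $[0,1]$ are considered. Points of $W$ have no bad side, so there are
finitely many bad sides. Let $U_\eps$ be the union of their
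half-neighborhoods of length $\eps$. For small $\eps$, each of these is either
disjoint from $T(I_i)$ or contained in it. In the latter case its preimage in
$I_i$ is a shorter half-neighborhood, again of a bad side, because
$T(V_w\cap I_i)=V_{wi}$. Thus $T^{-1}U_\eps\setminus C\subset U_\eps$. If a bad
side existed, the orbit of $z$ would enter $U_\eps$, and so $z\in U_\eps$ for
all small $\eps$, which is absurd. Hence every point has a punctured
neighborhood covered by at most two images, and compactness finishes the
proof.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{B}}
Both theorems rest on the following proposition.

\begin{proposition}\label{closing}
If $\omega\in\Sigma$ and $D(\omega)$ is a point, then $\omega$ has arbitrarily
long closable windows.
\end{proposition}

\begin{proof}
Take any $N$ with $\beta^N>k$. Choose $n$ so that $J:=D_{\omega_{[-n,0)}}$ is
shorter than every $N$-cylinder. As long as $D_{\omega_{[-n,j)}}$ avoids $C$,
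it lies in $I_{\omega_j}$ and is stretched by $T$ onto
$D_{\omega_{[-n,j+1)}}$. So there is a first $t\ge0$ for which
$K:=D_{\omega_{[-n,t)}}$ meets $C$, and $K=T_{\omega_{[0,t)}}J$. Applying
\eqref{suffix} to $J$, we can write the two endpoints of $K$ as $T_ue$ and
$T_ve'$, where
\[
e,e'\in\{0,1\},\qquad u=\omega_{[-s,t)},\qquad v=\omega_{[-s',t)},\qquad
n\ge s\ge s'\ge0 .
\]
Pull $K$ back along these words:
\[
A:=T_u^{-1}K\subset Z_u,\qquad B:=T_v^{-1}K\subset Z_v .
\]
Then $e$ is an endpoint of $A$, and $e'$ is an endpoint of $B$. Since
$|B|\le|J|$, the interval $B$ lies in the $N$-cylinder adjacent to $e'$. But
$T^{|v|}B=K$ meets $C$, so
\begin{equation}\label{long}
|u|\ge|v|\ge N .
\end{equation}
We now find a closable window of length at least $N/2$.

\medskip
{\bf (Case 1)} $e=e'$. Say $e=0$, the other case being its mirror image, and
write $A=(0,a)$. The endpoints of $K$ are distinct, so $u=u'v$ with $u'$
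non-empty. From $T_ua=T_v0$ we get $T_{u'}a=0$, and then $T_{u'}A=B$ gives
$T_{u'}0>0$. Hence $T_{u'}$ has a fixed point $p\in A\subset Z_u$. The periodic
orbit of $p$ follows the whole word $u$. So every window inside $[-s,t)$ whose
length is a multiple of $|u'|$ is closable, by an iterate of $p$. The largest
multiple of $|u'|$ not exceeding $|u|$ is at least $|u|/2\ge N/2$.

\medskip
{\bf (Case 2)} $e\ne e'$. Let $P=K\cap I_i$ be the longest of the pieces into
which $C$ cuts $K$, so that $|P|\ge|K|/k$. It has an endpoint $c\in K\cap C$,
and \eqref{branch} gives
\[
T_ic\in\{0,1\}=\{e,e'\}.
\]
Say $T_ic=e$; otherwise use $v,B,e'$ in place of $u,A,e$. Again say $e=0$ and
write $A=(0,a)$. By \eqref{long},
\[
a=\beta^{-|u|}|K|\le\beta^{-N}k|P|<|P| .
\]
The map $T_{ui}$ sends the interval $T_u^{-1}P\subset A\cap Z_{ui}$ onto
$T_iP=(0,\beta|P|)$. The endpoint $T_u^{-1}c$, which is positive, goes to $0$.
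The other endpoint, which is at most $a$, goes to $\beta|P|>a$. Hence $T_{ui}$
has a fixed point in $Z_{ui}$, and the window $[-s,t)$, of length $|u|\ge N$,
is closable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\nu\in\M^e_T([0,1])$. If $\nu$ has an atom, it is periodic. Otherwise
$\nu(X_T)=1$, and taking itineraries gives an ergodic $\mu$ with
$\pi_*\mu=\nu$. The components of $[0,1]\setminus\operatorname{supp}\nu$ are
countably many and their closures are $\nu$-null. So we can choose $\omega$
generic for $\nu$ with $x_0$ in none of these closures. By Lemma \ref{window}
we only need arbitrarily long closable windows for $\omega$. If $D(\omega)$ is
a point, Proposition~\ref{closing} provides them.

If not, the interior of $D(\omega)$ has positive $\nu$-measure, by the choice
of $x_0$. By genericity, some compact subset of this interior contains $x_{-n}$
for infinitely many $n$. For such $n$ put $w:=\omega_{[-n,0)}$. The interval
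$\overline{Z_w}$ contains $x_{-n}$ and has length at most $\beta^{-n}$. So, when
$n$ is large,
\[
\overline{Z_w}\subset\operatorname{int}D(\omega)\subset D_w=T_wZ_w .
\]
Then $T_w$ has a fixed point in $Z_w$, and $[-n,0)$ is closable.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We first show that every ergodic measure has enough typical words with a long
image.

\begin{proposition}\label{good}
Let $\mu\in\M_\sigma(\Sigma^+)$ be ergodic and $\eps>0$. There is $\eta>0$ such
that, for all large $\ell$, at least $e^{\ell(h(\mu)-\eps)}$ words $w$ of length
$\ell$ satisfy
\begin{equation}\label{goodword}
|D_w|\ge\eta\qquad\text{and}\qquad
d(\E_\ell(x),\pi_*\mu)<\eps\ \text{ for all }x\in Z_w .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $D(\omega)$ is almost surely a point. Then $h(\mu)=0$ by
Lemma \ref{zero}, so one word is enough. Proposition \ref{closing} and Lemma
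\ref{window} give a periodic point $p\in X_T$ whose measure is within $\eps/2$
of $\pi_*\mu$. Let $\eta$ be the distance from its orbit to $C$. The
$\ell$-cylinder $Z_w$ of $p$ contains the
$\eta\beta^{-\ell}$-neighborhood of $p$, so $|D_w|\ge\eta$. The second
condition in \eqref{goodword} holds for large $\ell$ by \eqref{shadow}.

Otherwise $\theta:=\hat\mu\{|D(\omega)|\ge\eta\}>0$ for some $\eta>0$. Since
$|D_{\omega_{[-\ell,0)}}|\ge|D(\omega)|$ and $\hat\mu$ is invariant, the words of
length $\ell$ with $|D_w|\ge\eta$ have total $\mu$-mass at least $\theta$.
Discard those which violate the second condition in \eqref{goodword} or have
mass greater than $e^{-\ell(h(\mu)-\eps/2)}$. The discarded mass tends to $0$,
by Birkhoff's theorem with \eqref{shadow} and by the
Shannon--McMillan--Breiman theorem. So for large $\ell$ at least
$\frac\theta2e^{\ell(h(\mu)-\eps/2)}$ words remain.
\end{proof}

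Now let $T$ be transitive. The function $\mathcal J$ is lower semi-continuous,
because $h$ is upper semi-continuous on the compact set $\M_\sigma(\Sigma^+)$
and $\pi_*$ is continuous. We prove \eqref{lower} and \eqref{upper} with
$\lambda$ in place of $m$, and then compare the two measures.

\medskip
{\bf (Step 1) The lower bound.}
Let $\mathcal U$ be open, and let $\mu\in\M_\sigma(\Sigma^+)$ satisfy
$\pi_*\mu\in\mathcal U$. Take $\eps>0$ so small that $\mathcal U$ contains the
$4\eps$-ball about $\pi_*\mu$. Take $\mu_1,\dots,\mu_q$ from (F1), a common
$\eta$ for them from Proposition \ref{good}, and $M,\gamma$ from Lemma
\ref{cover}. Fix $\ell$ so large that $M<\eps\ell$, $\gamma>e^{-\eps\ell}$, and
Proposition \ref{good} gives a set $\mathcal W_i$ of words of length $\ell$ for
each $\mu_i$. Read the indices of $\mu_i$ and $\mathcal W_i$ modulo $q$, and
define
\[
A_0:=[0,1],\qquad
A_r:=\bigcup_{w\in\mathcal W_r}\ \bigcup_{j=0}^M
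 \big(Z_w\cap T^{-\ell-j}A_{r-1}\big).
\]
We have $\lambda(Z_w\cap T^{-\ell-j}A_{r-1})
=\beta^{-\ell}\lambda(D_w\cap T^{-j}A_{r-1})$. So Lemma \ref{cover} gives
$\lambda(A_r)\ge\#\mathcal W_r\,\beta^{-\ell}\gamma\,\lambda(A_{r-1})$, and
therefore
\begin{equation}\label{mass}
\lambda(A_r)\ge e^{r\ell(h(\mu)-\log\beta-3\eps)}
\qquad\text{whenever $q$ divides $r$.}
\end{equation}

Given a large $n$, let $r$ be the largest multiple of $q$ with $r\ell\le n$. The
orbit of any $x\in A_r$ follows words from $\mathcal W_r,\dots,\mathcal W_1$ in
turn, with gaps of at most $M$ steps. The average of $\delta_{T^jx}$ over the
$r\ell$ times occupied by these words is at distance less than $2\eps$ from
$\pi_*\mu$. At least $r\ell-rM\ge(1-2\eps)n$ of these times lie in $[0,n)$, so
this average is within $2\eps$ of $\E_n(x)$. Thus $\E_n(x)\in\mathcal U$ on
$A_r$. Since $r\ell/n\to1$ and $\eps$ is arbitrarily small, \eqref{mass} yields
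\begin{equation}\label{lowleb}
\liminf_{n\to\infty}\frac1n\log\lambda\{\E_n\in\mathcal U\}\ge h(\mu)-\log\beta .
\end{equation}
This is \eqref{lower} for $\lambda$. With $\mathcal U=\M([0,1])$ it also shows
that $h(\mu)\le\log\beta$ for all $\mu$. Hence $\mathcal J\ge0$ and
$h_{\rm top}(T)\le\log\beta$.

\medskip
{\bf (Step 2) The upper bound.}
For $\mathcal K\subset\M([0,1])$ put
$L(\mathcal K):=\limsup\frac1n\log\lambda\{\E_n\in\mathcal K\}$. Let $\mathcal K$
be closed with $L(\mathcal K)>-\infty$. Cover it by finitely many closed
$\eps$-balls centered in $\mathcal K$. One of them, $\mathcal B$, has
$L(\mathcal B)\ge L(\mathcal K)$. In each $n$-cylinder where this is possible,
choose a point $x\in X_T$ with $\E_n(x)\in\mathcal B$, and let $S_n$ be the set of
their itineraries. Then $\#S_n\ge\beta^n\lambda\{\E_n\in\mathcal B\}$. So (F2)
gives $\mu_\eps\in\M_\sigma(\Sigma^+)$ with
$h(\mu_\eps)\ge L(\mathcal K)+\log\beta$, and $\pi_*\mu_\eps\in\mathcal B$ because
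$\mathcal B$ is closed and convex. An accumulation point $\mu$ of $\mu_\eps$ as
$\eps\to0$ satisfies $\pi_*\mu\in\mathcal K$ and
$h(\mu)\ge L(\mathcal K)+\log\beta$. This is \eqref{upper} for $\lambda$.

\medskip
{\bf (Step 3) The reference measure.}
Let $m_0$ be the invariant measure from (F3). Its density has bounded
variation, so it is bounded above by some $b$, and bounded below by some $b'>0$
on an interval $J$. For every Borel set $A$ and every $j$,
\[
m_0(A)=m_0(T^{-j}A)\ge b'\lambda(J\cap T^{-j}A).
\]
Lemma \ref{cover} with $\eta=|J|$ now gives
$b'\gamma\lambda\le m_0\le b\lambda$. So \eqref{upper} and \eqref{lower} hold for
$m_0$. Finally, $m_0(Z_w)\le b\beta^{-|w|}$ for all $w$, so the entropy of $m_0$
is at least $\log\beta\ge h_{\rm top}(T)$. Thus $m_0$ is the measure of maximal
entropy $m$, and Theorem \ref{A} is proved.\qed

\begin{remark}\label{why}
The saving over \cite{HR,SY} comes from two choices. First, we work with
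two-sided sequences, for which every long window is typical. One periodic orbit
per scale is then enough, and the critical orbits need not be decomposed into
periodic blocks. Second, we use lengths. In \cite{SY} the hard case is excluded
by proving inductively that the diagram would otherwise be reducible. In Case~2
of Proposition \ref{closing} we simply follow the longest piece of $K$. Its image
is attached to $0$ or to $1$ and is longer than both $A$ and $B$, so it covers one
of them. This uses that the critical values lie in a set of two points, and the
argument does not settle the question of Hofbauer and Raith \cite{HR} on general
piecewise monotonic maps.
\end{remark}

\end{document}
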